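\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}

\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\hZ}{\widehat{\mathbb Z}}
\newcommand{\AVcom}{\mathsf{AV}_p^{\mathrm{com}}}
\newcommand{\Lat}{\mathsf{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Abelian varieties over $\bF_p$ and lattices]
{Abelian varieties over $\bF_p$ and lattices:\\[1ex]
a short proof of the Centeleghe--Stix equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- Centeleghe and Stix proved that abelian
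varieties over $\bF_p$ without real Frobenius eigenvalues are anti-equivalent
to certain $\bZ$-lattices with Frobenius action. We deduce this directly from
Honda--Tate theory and the classification of finite commutative group schemes.
The lattice is found inside the product of the dual Tate modules and the
Dieudonn\'e module, after choosing one vector for each simple isogeny class.
\end{quotation}

\setcounter{tocdepth}{1}{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{}
Fix a prime $p$. Deligne \cite{De} used canonical lifts to describe ordinary
abelian varieties over a finite field by lattices with a Frobenius operator.
Over the prime field, Centeleghe and Stix \cite{CS1} obtained such a
description for the much larger category
\[
\AVcom
\]
of those abelian varieties $A$ over $\bF_p$ whose Frobenius endomorphism
$\pi_A$ has no eigenvalue $\pm\sqrt p$. The purpose of this note is to give a
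short proof of their theorem.

\subsection{}
Recall that a \emph{Weil $p$-number} is an algebraic integer all of whose
complex conjugates have absolute value $\sqrt p$. Let $\Lat$ be the category of
pairs $(M,F)$, where $M$ is a free $\bZ$-module of finite rank and $F$ is an
endomorphism of $M$ such that
\begin{enumerate}
\item[(i)] $F$ acts semisimply on $M\otimes\bQ$, with non-real Weil
$p$-numbers as eigenvalues;
\item[(ii)] $FV=p$ for some endomorphism $V$ of $M$.
\end{enumerate}
Morphisms are the linear maps commuting with $F$. The following is proved in
Section~\ref{sec:proof}.

\begin{thm}[{\cite[Theorem 1]{CS1}}]\label{thm:main}
There is an anti-equivalence of categories
\[
\AVcom\longrightarrow\Lat,\qquad A\longmapsto (T(A),F),
\]
such that $F=T(\pi_A)$ and $T(A)$ has rank $2\dim(A)$. The functor $T$ is
ind-representable: there are a direct system $(A_w)$ in $\AVcom$ and a natural
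isomorphism $T(A)\simeq\varinjlim_w\Hom(A,A_w)$.
\end{thm}

\subsection{}
The proof in \cite{CS1} begins with the representing objects. For each finite
set $w$ of classes of non-real Weil numbers it constructs a variety $A_w$ whose
endomorphism ring is the order $R_w$ generated by Frobenius and Verschiebung.
This order is shown to be Gorenstein. The theory of reflexive modules and
Tate's theorem at every prime then show that $\Hom(-,A_w)$ is an
anti-equivalence on the varieties supported on $w$. Finally the $A_w$ are made
compatible, using the vanishing of an $\mathrm{Ext}$-group, the finiteness of
isogeny classes and a compactness argument.

Later treatments reach arbitrary finite fields and keep this starting point.
The proof by Morita equivalence in \cite{CS2} again rests on the Gorenstein
property and a limit argument, and the equivalences of Rybakov \cite{Ry} are
also built from homomorphisms into a suitably constructed abelian variety.

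\subsection{}
We proceed in the opposite order. Let $H(A)$ be the product of the
contravariant Dieudonn\'e module of $A$ and the duals of its Tate modules. For
one variety $B_\pi$ in each simple isogeny class we choose a vector
$e_\pi\in H(B_\pi)$ that generates a submodule of finite index over
$\End(B_\pi)\otimes\hZ$. We then set
\begin{equation}\label{eq:intro}
T(A)=H(A)\ \cap\sum_{\pi,\ f\colon A\to B_\pi}\bQ\cdot f^*e_\pi
\qquad\text{inside } H(A)\otimes\bQ.
\end{equation}
This is visibly a functor on all of $\AVcom$. The choices for different $\pi$
are independent, so there is nothing to glue. Statements about $T\otimes\bQ$
need only be checked on the $B_\pi$, and the integral statements follow by
dividing abelian varieties by finite subgroup schemes. The system $(A_w)$ comes
last, as a formal consequence of the equivalence.

Beyond generalities on abelian varieties, we use only the two classical results
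stated as Theorems~\ref{thm:HT} and~\ref{thm:D}, both of which \cite{CS1} uses
as well. Gorenstein rings, reflexive modules and the finiteness of isogeny
classes do not appear in the argument, and Tate's theorem on homomorphisms
enters only through Honda--Tate theory.

\subsection{}
Describing the members of an isogeny class by lattices in Tate and Dieudonn\'e
modules is the method of Waterhouse \cite[Theorem 6.1]{Wa}, and
Lemmas~\ref{lem:isog} and~\ref{lem:gen} are standard in that circle of ideas
(cf.\ also \cite[\S4]{CS1}). The work closest to ours is that of Yu
\cite[Theorem 3.1]{Yu}. He fixes a rational structure on the adelic module of
one variety over $\bF_p$, and classifies the members of its isogeny class up to
isomorphism by lattices. Bergstr\"om, Karemaker and Marseglia
\cite[Theorem 5.2]{BKM} obtain in a similar way an equivalence of categories
for a single isogeny class with commutative endomorphism algebra, over any
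finite field. What \eqref{eq:intro} adds is a rational structure respected by
all homomorphisms, including those between different isogeny classes. The
observation that an anti-equivalence of this kind is automatically
ind-representable is taken from \cite[\S7.3]{CS1}. We prove everything that we
need from these sources.

\section{Abelian varieties and adelic lattices}

All abelian varieties, group schemes and homomorphisms are defined over
$\bF_p$. Tensor products are over $\bZ$, and $M_\bQ=M\otimes\bQ$. We write
$\hZ=\prod_\ell\bZ_\ell$, where $\ell$ runs through all primes including $p$,
and
\[
R=\bZ[F,V]/(FV-p).
\]
Let $W$ be a set of representatives for the conjugacy classes of non-real Weil
$p$-numbers. For $\pi\in W$, the field $\bQ(\pi)$ is an $R$-algebra via
$F\mapsto\pi$ and $V\mapsto p/\pi$.

\subsection{Simple objects}
We recall Honda--Tate theory over the prime field.

\begin{thm}[{\cite[Th\'eor\`eme 1]{Ta}}]\label{thm:HT}
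The map $B\mapsto\pi_B$ is a bijection from isogeny classes of simple abelian
varieties to conjugacy classes of Weil $p$-numbers. For $B$ simple,
$E=\End(B)_\bQ$ is a division algebra with center $K=\bQ(\pi_B)$, and
$2\dim(B)=[E:K]^{1/2}[K:\bQ]$. The invariant of $E$ in $\bQ/\bZ$ at a place $v$
of $K$ is $1/2$ if $v$ is real, is $[K_v:\bQ_p]\,v(\pi_B)/v(p)$ if $v\mid p$,
and is $0$ otherwise.
\end{thm}

For each $\pi\in W$ fix a simple variety $B_\pi$ with Frobenius $\pi$. The
field $K=\bQ(\pi)$ has no real place. For a normalized valuation $v\mid p$, the
ramification index $v(p)$ divides $[K_v:\bQ_p]$. So all invariants vanish, and
\begin{equation}\label{eq:HT}
\End(B_\pi)_\bQ=\bQ(\pi),\qquad 2\dim(B_\pi)=[\bQ(\pi):\bQ].
\end{equation}
Moreover $\Hom(B_\pi,B_{\pi'})=0$ for $\pi\neq\pi'$, and by Poincar\'e
reducibility every object of $\AVcom$ is isogenous to a finite product of
varieties $B_\pi$.

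\subsection{Finite group schemes}
The second input treats all primes at once.

\begin{thm}\label{thm:D}
There is an exact anti-equivalence $D$ from finite commutative group schemes
over $\bF_p$ to $R$-modules of finite cardinality. The cardinality of $D(G)$ is
the order of $G$, and the Frobenius endomorphism of $G$ induces $F$ on $D(G)$.
\end{thm}

Indeed, both categories split into a $p$-part and a prime-to-$p$ part. On the
$p$-part this is contravariant Dieudonn\'e theory \cite[Chapitre III]{Fo},
because the Dieudonn\'e ring of $\bF_p$ is the commutative ring
$R\otimes\bZ_p$. A group scheme of order prime to $p$ is \'etale, so it amounts
to the finite group $G(\overline{\bF}_p)$ with its Frobenius automorphism. Here
one takes $D(G)=\Hom(G(\overline{\bF}_p),\bQ/\bZ)$, with $V=pF^{-1}$.

\subsection{The adelic module}
For an abelian variety $A$ we set
\[
H(A)=\varprojlim_n D(A[n])=\prod_\ell H_\ell(A),
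\]
the limit being taken along the inclusions $A[n]\subseteq A[nm]$. The factor
$H_\ell(A)$ is the $\bZ_\ell$-dual of the Tate module for $\ell\ne p$, and the
contravariant Dieudonn\'e module for $\ell=p$. Thus $H(A)$ is an
$R\otimes\hZ$-module, free of rank $2\dim(A)$ over $\hZ$, and
\[
H(A)/nH(A)=D(A[n]).
\]
The functor $H$ is contravariant and additive. We write $f^*=H(f)$, so that
$F=\pi_A^*$.

\begin{lem}\label{lem:isog}
Let $B$ be an abelian variety.
\begin{enumerate}
\item If $f\colon A\to B$ satisfies $f^*H(B)\subseteq nH(A)$ for some $n\geq1$,
then $f\in n\Hom(A,B)$.
\item Every $R$-submodule $N\subseteq H(B)$ of finite index equals $g^*H(A)$
for some isogeny $g\colon B\to A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $D(B[n])\to D(A[n])$ induced by $f$ is zero. Hence $f$ kills
$A[n]$, and so it factors through multiplication by $n$ on $A$.

(2) Choose $n\geq1$ with $nH(B)\subseteq N$. By Theorem~\ref{thm:D}, the
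quotient $H(B)/N$ of $D(B[n])$ is $D(G)$ for a subgroup scheme
$G\subseteq B[n]$. Let $g\colon B\to A=B/G$ be the quotient map. Applying $D$
to the exact sequence $0\to G\to B[n]\to A[n]$ gives
\[
g^*H(A)+nH(B)=N.
\]
Multiplication by $n$ on $B$ factors through $g$, so
$nH(B)\subseteq g^*H(A)$.
\end{proof}

\begin{lem}\label{lem:gen}
For every $\pi\in W$ there is an element $e_\pi\in H(B_\pi)$ such that the map
\[
\bQ(\pi)\otimes\hZ\longrightarrow H(B_\pi)_\bQ,\qquad a\longmapsto a\,e_\pi
\]
is bijective.
\end{lem}

\begin{proof}
By \eqref{eq:HT}, the ring $O=\End(B_\pi)$ is an order of $\bQ(\pi)$. Write
$O_\ell=O\otimes\bZ_\ell$ and $H_\ell=H_\ell(B_\pi)$. By
Lemma~\ref{lem:isog}(1), the map $O_\ell\to\End_{\bZ_\ell}(H_\ell)$ of finite
free $\bZ_\ell$-modules is injective modulo $\ell$, hence injective. So
$H_\ell[1/\ell]$ is a faithful module over $O_\ell[1/\ell]$. As this ring is a
finite product of fields, the module contains a free submodule of rank one. By
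\eqref{eq:HT} the ring and the module have the same dimension over $\bQ_\ell$,
so $H_\ell[1/\ell]$ is itself free of rank one.

We can therefore choose $e_\ell\in H_\ell$ such that $O_\ell\to H_\ell$,
$a\mapsto ae_\ell$, is injective with finite cokernel. For almost all $\ell$
the ring $O_\ell$ is a product of discrete valuation rings. Then the
torsion-free module $H_\ell$ is free of rank one, and we take $e_\ell$ to be a
basis. With $e_\pi=(e_\ell)_\ell$, the map $O\otimes\hZ\to H(B_\pi)$ is
injective with finite cokernel, and it becomes bijective after tensoring with
$\bQ$.
\end{proof}

\section{Construction of the anti-equivalence}

\subsection{The rational structure}
We fix an element $e_\pi$ as in Lemma~\ref{lem:gen} for each $\pi\in W$.

\begin{defi}
For $A$ in $\AVcom$, let $U(A)\subseteq H(A)_\bQ$ be the $\bQ$-span of the
elements $f^*e_\pi$, for all $\pi\in W$ and all $f\colon A\to B_\pi$. We set
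\[
T(A)=U(A)\cap H(A).
\]
\end{defi}

Both $U$ and $T$ are subfunctors of $H(-)_\bQ$. In particular they are
additive, and so take finite products to direct sums. Since $U$ has values in
$\bQ$-vector spaces, it takes isogenies to isomorphisms. Thus $U(A)$ is stable
under $F=\pi_A^*$ and $V=pF^{-1}$, and $U(A)$ and $T(A)$ are $R$-modules. By
\eqref{eq:HT} and the vanishing of $\Hom(B_\pi,B_{\pi'})$ for $\pi\ne\pi'$, we
have
\begin{equation}\label{eq:simple}
U(B_\pi)=\bQ(\pi)\,e_\pi\simeq\bQ(\pi)
\end{equation}
as $R$-modules. Consequently
\begin{equation}\label{eq:sum}
U(A)\simeq\bigoplus_\pi\bQ(\pi)^{m_\pi}
\qquad\text{if $A$ is isogenous to }\prod_\pi B_\pi^{m_\pi}.
\end{equation}

\begin{prop}\label{prop:rational}
For all $A$, $B$ in $\AVcom$ the following natural maps are bijective:
\begin{enumerate}
\item $U(A)\otimes\hZ\to H(A)_\bQ$;
\item $\Hom(A,B)_\bQ\to\Hom_R(U(B),U(A))$.
\end{enumerate}
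\end{prop}

\begin{proof}
In each variable, source and target are additive functors that take isogenies
to isomorphisms. We may therefore assume $A=B_\pi$ and $B=B_{\pi'}$, and use
\eqref{eq:simple}. Then (1) is Lemma~\ref{lem:gen}. In (2) both sides vanish if
$\pi\neq\pi'$, the right one because $\pi$ and $\pi'$ have distinct minimal
polynomials. If $\pi=\pi'$, the map is the isomorphism
$\bQ(\pi)\to\End_{\bQ(\pi)}(\bQ(\pi)e_\pi)$.
\end{proof}

\subsection{The lattice}
By a \emph{lattice} in $U(A)$ we mean the $\bZ$-span $L$ of a $\bQ$-basis. By
Proposition~\ref{prop:rational}(1), such a basis is also a basis of $H(A)_\bQ$
over $\hZ_\bQ$. We may thus regard $\widehat L=L\otimes\hZ$ as a submodule of
$H(A)_\bQ$, and the equality $\bQ\cap\hZ=\bZ$ gives
\begin{equation}\label{eq:cap}
U(A)\cap\widehat L=L.
\end{equation}

\begin{prop}\label{prop:lattice}
The group $T(A)$ is a lattice in $U(A)$, and $T(A)\otimes\hZ=H(A)$.
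\end{prop}

\begin{proof}
Take any lattice $L\subseteq U(A)$. The $\hZ$-modules $\widehat L$ and $H(A)$
are finitely generated, and both span $H(A)_\bQ$ over $\bQ$. After rescaling
$L$, we therefore have $n\widehat L\subseteq H(A)\subseteq\widehat L$ for some
$n\geq1$. Then $T(A)=L\cap H(A)$ by \eqref{eq:cap}. As $L$ surjects onto
$\widehat L/n\widehat L$, the sequence
\[
0\longrightarrow T(A)\longrightarrow L\longrightarrow
\widehat L/H(A)\longrightarrow0
\]
is exact. Its last term is finite, so $T(A)$ is a lattice. Tensoring with
$\hZ$ is exact and leaves the last term unchanged, whence
$T(A)\otimes\hZ=H(A)$.
\end{proof}

\subsection{Proof of the main result}\label{sec:proof}
For an object $(M,F)$ of $\Lat$, the map $V$ in (ii) equals $pF^{-1}$ on
$M_\bQ$. It is therefore unique, and commutes with $F$ and with all morphisms.
Hence $\Lat$ is the category of $R$-modules $M$, free of finite rank over
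$\bZ$, such that $M_\bQ$ is isomorphic to a direct sum of modules $\bQ(\pi)$
with $\pi\in W$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lattice} and \eqref{eq:sum}, the $R$-module $T(A)$
belongs to $\Lat$ and has rank $2\dim(A)$. We have $F=T(\pi_A)$ by
construction.

\smallskip
\emph{The functor is fully faithful.} It is faithful by
Proposition~\ref{prop:rational}(2), because $T(B)$ spans $U(B)$ and $\Hom(A,B)$
is torsion-free. Let $\psi\colon T(B)\to T(A)$ be $R$-linear. By the same
proposition, $n\psi=T(f)$ for some $n\geq1$ and some $f\colon A\to B$. Since
$T(B)$ generates $H(B)$ over $\hZ$, we find $f^*H(B)\subseteq nH(A)$.
Lemma~\ref{lem:isog}(1) gives $f=ng$ for some $g\colon A\to B$, and then
$\psi=T(g)$.

\smallskip
\emph{The functor is essentially surjective.} Let $M$ be an object of $\Lat$.
By \eqref{eq:sum} there is an $R$-linear isomorphism $M_\bQ\simeq U(B)$, where
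$B$ is a product of varieties $B_\pi$. After multiplying it by a positive
integer, we may regard $M$ as a submodule of finite index of $T(B)$. Then
$\widehat M$ is an $R$-submodule of finite index of $H(B)$, and
Lemma~\ref{lem:isog}(2) provides an isogeny $g\colon B\to A$ with
$g^*H(A)=\widehat M$. The isomorphism $g^*\colon H(A)_\bQ\to H(B)_\bQ$ also
maps $U(A)$ onto $U(B)$. By \eqref{eq:cap} it restricts to an isomorphism
\[
T(A)=U(A)\cap H(A)\xrightarrow{\ \sim\ }U(B)\cap\widehat M=M.
\]

\smallskip
\emph{The functor is ind-representable.} For a finite subset $w\subseteq W$,
let $R_w=R/I_w$ be the image of $R$ in $\prod_{\pi\in w}\bQ(\pi)$. It is an
order of this product, since $\pi$ and $p/\pi$ are algebraic integers and the
elements of $w$ are pairwise non-conjugate. So $R_w$ belongs to $\Lat$, and we
may choose $A_w$ in $\AVcom$ together with an isomorphism $T(A_w)\simeq R_w$.
For $v\subseteq w$, the projection $R_w\to R_v$ is induced by a unique map
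$\varphi_{w,v}\colon A_v\to A_w$, and by uniqueness these maps form a direct
system. Full faithfulness and evaluation at $1\in R_w$ give isomorphisms,
natural in $A$,
\[
\varinjlim_w\Hom(A,A_w)\simeq\varinjlim_w\Hom_R(R_w,T(A))
\simeq\bigcup_w\{x\in T(A)\ ;\ I_wx=0\}.
\]
By \eqref{eq:sum} the ideal $I_w$ kills $T(A)$ for $w$ large, so the union is
$T(A)$.
\end{proof}

\section{Properties of the functor $T$}

The construction also gives direct access to several complements, for which
compare \cite[\S\S5--6]{CS1}. They are not needed for Theorem~\ref{thm:main}.

\subsection{Tate and Dieudonn\'e modules}
By Proposition~\ref{prop:lattice} we have
$T(A)\otimes\bZ_\ell=H_\ell(A)$, naturally in $A$ and compatibly with $F$ and
$V$. Thus the completions of $T(A)$ are the duals of the Tate modules and the
contravariant Dieudonn\'e module. Likewise $T(A)/nT(A)=D(A[n])$.

\subsection{Kernels and the representing system}
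The last equality lets us read off kernels.

\begin{prop}\label{prop:kernel}
A map $f\colon A\to B$ in $\AVcom$ is a closed immersion if and only if $T(f)$
is surjective. If $f$ is an isogeny, then $\deg(f)=|\coker T(f)|$.
\end{prop}

\begin{proof}
Put $G=\ker(f)$ and $C=\coker T(f)$. Applying $D$ to the exact sequence
$0\to G[n]\to A[n]\to B[n]$ gives $D(G[n])=C/nC$. The proper group scheme $G$
vanishes if and only if all $G[n]$ do, and the finitely generated group $C$
vanishes if and only if all $C/nC$ do. This proves the first claim. For an
isogeny both $G$ and $C$ are finite, and the second claim follows by taking an
$n$ that kills both.
\end{proof}

In particular the maps $\varphi_{w,v}$ are inclusions of abelian subvarieties.
Moreover $A_w$ is isogenous to $\prod_{\pi\in w}B_\pi$ by \eqref{eq:sum}, and
$\End(A_w)=\End_R(R_w)=R_w$. So $(A_w,\varphi_{w,v})$ is a direct system of the
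kind constructed in \cite[\S5.3]{CS1}.

\begin{thebibliography}{BKM}

\bibitem[BKM]{BKM}
J.~Bergstr\"om, V.~Karemaker, S.~Marseglia,
\emph{Abelian varieties over finite fields with commutative endomorphism
algebra: theory and algorithms}, arXiv:2409.08865.

\bibitem[CS1]{CS1}
T.~G.~Centeleghe, J.~Stix,
\emph{Categories of abelian varieties over finite fields, I: Abelian varieties
over $\bF_p$}, Algebra Number Theory \textbf{9} (2015), 225--265.

\bibitem[CS2]{CS2}
T.~G.~Centeleghe, J.~Stix,
\emph{Categories of abelian varieties over finite fields II: Abelian varieties
over $\bF_q$ and Morita equivalence}, Israel J. Math. \textbf{257} (2023),
103--170; arXiv:2112.14306.

\bibitem[De]{De}
P.~Deligne,
\emph{Vari\'et\'es ab\'eliennes ordinaires sur un corps fini},
Invent. Math. \textbf{8} (1969), 238--243.

\bibitem[Fo]{Fo}
J.-M.~Fontaine,
\emph{Groupes $p$-divisibles sur les corps locaux},
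Ast\'erisque \textbf{47--48}, Soc. Math. France, 1977.

\bibitem[Ry]{Ry}
S.~Rybakov,
\emph{Twisted Deligne modules and abelian varieties over finite fields},
arXiv:2608.16668.

\bibitem[Ta]{Ta}
J.~Tate,
\emph{Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini
(d'apr\`es T.~Honda)}, S\'eminaire Bourbaki 1968/69, Exp.~352,
Lecture Notes in Math. \textbf{179}, Springer, 1971, 95--110.

\bibitem[Wa]{Wa}
W.~C.~Waterhouse,
\emph{Abelian varieties over finite fields},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 521--560.

\bibitem[Yu]{Yu}
C.-F.~Yu,
\emph{Superspecial abelian varieties over finite prime fields},
J. Pure Appl. Algebra \textbf{216} (2012), 1418--1427.

\end{thebibliography}

\end{document}
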